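\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\title{\textsc{Hamiltonian Circle Actions with Isolated Fixed Points need not preserve any Complex Structure}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a torus of dimension $r\geq1$ act effectively and in a Hamiltonian way, with isolated fixed points, on a compact symplectic manifold of dimension $2n$. If $r=n$ or $n\leq2$, the action is known to preserve a K\"ahler structure. We show that for every other pair $(n,r)$ there is such an action that preserves no complex structure at all, K\"ahler or not. The essential case is that of a circle acting on a six-manifold, and the proof has two parts.

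First, we prove an inequality for the weights of certain holomorphic circle actions on arbitrary compact complex threefolds. It holds because the weights alone force the threefold to be projective. Second, we construct Hamiltonian circle actions on $\C P^1$-bundles over $\C P^2$ whose weights violate the inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

An action of a compact torus $T$ on a symplectic manifold $(M,\omega)$ is \textbf{Hamiltonian} if its generating vector fields are the Hamiltonian vector fields of $T$-invariant functions. In this article, a \textbf{Hamiltonian $T$-space} is a compact connected symplectic manifold with an effective action of this kind. If $\dim M=2n$ and $\dim T=r$, then $r\leq n$. We say that the action \textbf{preserves a complex structure} if $M$ carries a $T$-invariant integrable almost complex structure $J$. We require no relation between $J$ and $\omega$. In particular, $(M,J)$ need not be K\"ahler, and $J$ and $\omega$ may have different Chern classes or induce different orientations.

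Large symmetry forces an invariant complex structure to exist. A Hamiltonian $T$-space has an invariant K\"ahler structure if $r=n$, by Delzant \cite{Delzant}, and if $n=2$, by Karshon \cite{Karshon}. In general it need not have one. Lerman \cite{Lerman} constructs a Hamiltonian circle action that preserves no complex structure; its fixed point set has positive dimension. Such fixed components give a simple obstruction, because they inherit any invariant complex structure. For instance, let $N$ be a compact symplectic four-manifold without a complex structure \cite{FGG}. Then the rotation of the second factor of $N\times S^2$ preserves no complex structure.

Actions with isolated fixed points are much closer to the algebraic ones. Tolman \cite{Tolman} constructs a six-dimensional Hamiltonian $T^2$-space with six fixed points that has no invariant \emph{K\"ahler} structure, and Woodward \cite{Woodward} gives a version with $U(2)$-symmetry. Goertsches, Konstantis and Zoller show that these manifolds are diffeomorphic to a $\C P^1$-bundle over $\C P^2$ \cite{GKZ1}, and they obtain many further examples by projectivizing equivariant vector bundles \cite{GKZ2}. Lindsay and Panov \cite{LP} prove that some of Tolman's symplectic forms are not K\"ahler forms for any complex structure.

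The obstructions in these works come from convexity theorems for K\"ahler manifolds and from Mori theory, so they do not exclude invariant complex structures that are not K\"ahler. The simple obstruction above does not help in dimension six either: if the fixed points are isolated, then every component of the fixed point set of a nontrivial subgroup is a point, a sphere or a K\"ahler surface \cite{Karshon}. For arbitrary compact complex manifolds there is the theorem of Ishida and Karshon \cite{IK} that a holomorphic effective action with a fixed point is toric if $r=n$, but it says nothing about smaller tori. To our knowledge, the following question has remained open.

\begin{question}\label{Question}
Does every Hamiltonian $T$-space with isolated fixed points have a $T$-invariant complex structure?
\end{question}

\subsection{Results}

We answer Question \ref{Question} for all dimensions of the manifold and of the torus.

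\begin{theorem}\label{Thm: main}
Let $1\leq r\leq n$. The following two conditions are equivalent.
\begin{itemize}
\item[(i)] There is a Hamiltonian $T^r$-space $(M,\omega)$ of dimension $2n$ with isolated fixed points whose action preserves no complex structure.
\item[(ii)] $n\geq3$ and $r<n$.
\end{itemize}
If they hold, the space in (i) can be chosen so that $\omega$ is a K\"ahler form for a non-invariant projective complex structure on $M$.
\end{theorem}

In our examples the obstruction is visible in the isotropy representations at the fixed points. Hence it cannot be removed by changing the manifold.

\begin{theorem}\label{Thm: weights}
For every $n\geq3$ there is a Hamiltonian $S^1$-space of dimension $2n$ with isolated fixed points such that no holomorphic circle action on a compact complex $n$-fold has the same fixed point data, i.e., the same number of fixed points with the same weights.
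\end{theorem}

The \textbf{first step} of the proofs is the following restriction on holomorphic actions. It assumes neither a K\"ahler metric nor anything about the topology of the threefold.

\begin{theorem}\label{Thm: inequality}
Let $\alpha_0,\alpha_1,\alpha_2$ be distinct integers greater than $10$ such that $\alpha_1$ and $\alpha_2$ are divisible by $3$. Let the circle act holomorphically on a compact complex threefold $X$ with exactly six fixed points. Assume that each of the triples
\begin{equation}\label{EQ: triples}
\{2,5,\alpha_0\},\qquad\{2,3,\alpha_1\},\qquad\{3,5,\alpha_2\}
\end{equation}
occurs at two of the fixed points as the absolute values of the weights. Then
\begin{equation}\label{EQ: inequality}
3\alpha_0\leq5\alpha_1+2\alpha_2.
\end{equation}
\end{theorem}

We find in $X$ a Hirzebruch surface that is fixed by the subgroup of order three. Its linear system defines a map to $\C P^2$, and we use the circle action to show that this map is a $\C P^1$-bundle. So $X$ is projective. The inequality then follows by applying the localization formula to an invariant divisor. This last argument is in the spirit of the equivariant holomorphic Morse inequalities, which Wu \cite{Wu} applies to Tolman's example.

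The \textbf{second step} is the construction of Hamiltonian actions that violate \eqref{EQ: inequality}.

\begin{theorem}\label{Thm: examples}
For every integer $m\geq1$ there are a six-dimensional Hamiltonian $T^2$-space $(M_m,\omega_m)$ and a circle in $T^2$ that has exactly six fixed points, with weights
\[
\{2,\,5,\,\pm(20m+30)\},\qquad\{-2,\,3,\,\pm12\},\qquad\{-5,\,-3,\,\pm15\}.
\]
The form $\omega_m$ is a K\"ahler form for a projective complex structure on $M_m$. No two of the manifolds $M_m$ are homotopy equivalent.
\end{theorem}

As in \cite{GKZ2}, these spaces are projectivizations of equivariant vector bundles. We obtain the bundles from Kaneyama's equivariant holomorphic bundles on $\C P^2$ \cite{Kaneyama} by conjugating one of the defining monomials.

\subsection{Structure of the Article}

\begin{description}
\item[Section 2] We collect the facts about holomorphic circle actions and rational curves that we use.
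\item[Section 3] We show that the weights \eqref{EQ: triples} force a $\C P^1$-bundle structure, and we prove Theorem \ref{Thm: inequality}.
\item[Section 4] We construct the spaces of Theorem \ref{Thm: examples} and deduce Theorems \ref{Thm: main} and \ref{Thm: weights}.
\end{description}

\section{Preliminaries on Holomorphic Circle Actions and Rational Curves}

\subsection{Holomorphic Circle Actions}

Let the circle $S^1\subset\C^*$ act by biholomorphisms on a compact complex manifold $X$ of dimension $n$, with finitely many fixed points. Since $X$ is compact, the action extends to a holomorphic $\C^*$-action. Near a fixed point $p$ there are \textbf{linear coordinates}, i.e., holomorphic coordinates centered at $p$ in which
\[
s\cdot(z_1,\dots,z_n)=(s^{w_1}z_1,\dots,s^{w_n}z_n)\qquad\text{for all }s\in S^1.
\]
The nonzero integers $w_1,\dots,w_n$ are the \textbf{weights} at $p$, and we denote their product by $e(p)$. The absolute values of the weights depend only on the underlying smooth action. Replacing the complex structure $J$ by $-J$ changes the sign of every weight.

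We write $\Z_k\subset S^1$ for the subgroup of order $k$. Each connected component of the fixed point set $X^{\Z_k}$ is an invariant compact complex submanifold, along which the $\Z_k$-representation on the tangent spaces of $X$ is constant up to isomorphism. The dimension of the component through $p$ is the number of weights at $p$ that are divisible by $k$.

If $L$ is an equivariant line bundle, we denote by $c_L(p)$ the weight of its fiber over $p$. We use the following case of the localization formula.

\begin{theorem}[Atiyah--Bott \cite{AB}, Berline--Vergne \cite{BV}]\label{Thm: ABBV}
For every equivariant line bundle $L$ and every integer $0\leq j<n$,
\[
\sum_{p\in X^{S^1}}\frac{c_L(p)^j}{e(p)}=0.
\]
\end{theorem}

The Euler characteristic of $X$ is the number of fixed points. In particular, a compact connected Riemann surface $C$ with a nontrivial circle action that has a fixed point $p$ is a sphere. If the weight at $p$ is $w$, then the only other fixed point $q$ has weight $-w$, and an equivariant line bundle $L$ on $C$ has degree
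\begin{equation}\label{EQ: degree}
\deg L=\frac{c_L(p)-c_L(q)}{w}.
\end{equation}

\begin{lemma}\label{Lemma: divisor}
Let $D\subset X$ be an invariant effective divisor. Endow $L=\cO(D)$ with the action for which its canonical section is invariant. Then at every fixed point $p$ the divisor $D$ has a local equation whose monomials, in linear coordinates, all have weight $c_L(p)$. Here the weight of $z_1^{j_1}\cdots z_n^{j_n}$ is $j_1w_1+\dots+j_nw_n$.
\end{lemma}

\begin{proof}
Let $c=c_L(p)$. By averaging, we find a holomorphic frame $\varepsilon$ of $L$ near $p$ with $s\cdot\varepsilon(z)=s^c\varepsilon(s\cdot z)$. Write the canonical section as $h\varepsilon$. Its invariance means that $h(s\cdot z)=s^ch(z)$.
\end{proof}

\begin{theorem}[Bia{\l}ynicki-Birula \cite{BB}]\label{Thm: BB}
Assume that $X$ embeds equivariantly in a projective space with a linear $\C^*$-action. Then $X$ is the disjoint union of the cells
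\[
W(p)=\Big\{x\in X\ \Big|\ \lim_{s\to0}s\cdot x=p\Big\},\qquad p\in X^{S^1}.
\]
Each cell is a locally closed subvariety isomorphic to an affine space. Its tangent space at $p$ is the sum of the weight spaces of positive weight.
\end{theorem}

\subsection{Rational Curves}

\begin{theorem}[{\cite[Proposition V.4.3]{BHPV}}]\label{Thm: surfaces}
Let $C$ be a smooth rational curve in a smooth compact connected complex surface $S$.
\begin{itemize}
\item[(i)] If $C^2=0$, then $S$ is obtained by finitely many blow-ups from a $\C P^1$-bundle over a curve $R$, and $C$ is a smooth fiber of the resulting map $S\to R$.
\item[(ii)] If $C^2>0$, then $S$ is a rational surface.
\end{itemize}
\end{theorem}

\begin{lemma}\label{Lemma: product}
Let $C$ be a smooth rational curve with holomorphically trivial normal bundle in a complex threefold. Then $C$ has a neighborhood biholomorphic to $\Delta\times\C P^1$, where $\Delta\subset\C^2$ is a bidisc and $C$ corresponds to $\{0\}\times\C P^1$.
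\end{lemma}

\begin{proof}
The normal bundle has no first cohomology. By Kodaira's theorem \cite{Kodaira}, $C$ moves in a family over a bidisc whose tangent space at $0$ is identified with the space of sections of the normal bundle. Since $\C P^1$ is rigid, the family is a product near $0$. Its evaluation map is injective on the central fiber and is a local biholomorphism along it. So it is an open embedding after we shrink the bidisc.
\end{proof}

\section{An Inequality for the Weights of Holomorphic Circle Actions}

The main work in this section is the proof of the following proposition. We deduce Theorem \ref{Thm: inequality} from it in the last subsection.

\begin{proposition}\label{Pro: bundle}
Let $X$ be as in Theorem \ref{Thm: inequality}. Then the six fixed points lie in one connected component of $X$. This component is projective, and it is an equivariant holomorphic $\C P^1$-bundle over $\C P^2$.
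\end{proposition}

\subsection{The Signs of the Weights}

\begin{lemma}\label{Lemma: signs}
The six fixed points lie in one connected component of $X$. After replacing $J$ by $-J$ if necessary, we can label them $p_i^\pm$, $i=0,1,2$, so that their weights are
\begin{equation}\label{EQ: signed}
p_0^\pm:\ \{2,5,\pm\alpha_0\},\qquad p_1^\pm:\ \{-2,3,\pm\alpha_1\},\qquad p_2^\pm:\ \{-5,-3,\pm\alpha_2\}.
\end{equation}
Moreover, $p_i^+$ and $p_i^-$ lie on a smooth rational curve $F_i$ that is a component of $X^{\Z_{\alpha_i}}$.
\end{lemma}

\begin{proof}
Exactly two fixed points have a weight of absolute value $\alpha_i$. The component $F_i$ of $X^{\Z_{\alpha_i}}$ through one of them is a curve, hence a sphere with tangent weights $\alpha_i$ and $-\alpha_i$. So it contains both points. We call them $p_i^+$ and $p_i^-$ according to this sign. The other two weights at $p_i^+$ agree modulo $\alpha_i$ with those at $p_i^-$. Since they have absolute value at most $5$ and $\alpha_i>10$, they are the same at both points. We call them $a_i$ and $b_i$.

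Let $I$ be the set of indices $i$ such that $F_i$ lies in the same component of $X$ as $F_0$. The line bundle $\det TX$ has weight $a_i+b_i\pm\alpha_i$ at $p_i^\pm$, and $e(p_i^\pm)=\pm a_ib_i\alpha_i$. Theorem \ref{Thm: ABBV}, applied to this component with $j=1$ and $j=2$, gives
\begin{equation}\label{EQ: two sums}
\sum_{i\in I}\frac1{a_ib_i}=0\qquad\text{and}\qquad\sum_{i\in I}\Big(\frac1{a_i}+\frac1{b_i}\Big)=0.
\end{equation}
The numbers $30/|a_ib_i|$ are $3,5,2$ for $i=0,1,2$. So the first equation forces $I=\{0,1,2\}$, and it shows that $a_0b_0$ and $a_2b_2$ both have the sign opposite to that of $a_1b_1$.

Each of $2,3,5$ is the absolute value of exactly two of the six numbers $a_i,b_i$. So the second equation in \eqref{EQ: two sums} reads $15\delta_2+10\delta_3+6\delta_5=0$, where $\delta_k\in\{-1,0,1\}$ is the average of the two signs with which $k$ occurs. Its only solution is $\delta_2=\delta_3=\delta_5=0$. Hence the six numbers are $\pm2,\pm3,\pm5$, and their product is negative. It follows that $a_1b_1<0$, $a_0b_0>0$ and $a_2b_2>0$. Replacing $J$ by $-J$ if necessary, and exchanging the labels $\pm$ accordingly, we have $\{a_0,b_0\}=\{2,5\}$. Then $\{a_1,b_1\}=\{-2,3\}$ and $\{a_2,b_2\}=\{-5,-3\}$.
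\end{proof}

From now on we assume that $X$ is connected and that its weights are given by \eqref{EQ: signed}.

\subsection{The Isotropy Surface and its Linear System}

\begin{lemma}\label{Lemma: surface}
The component $S$ of $X^{\Z_3}$ through $p_1^+$ is a $\C P^1$-bundle $g\colon S\to\C P^1$. The curves $F_1$ and $F_2$ are fibers of $g$, the points $p_0^\pm$ do not lie in $S$, and the normal bundle of $S$ in $X$ is isomorphic to $g^*\cO(1)$.
\end{lemma}

\begin{proof}
Two weights at $p_1^+$ are divisible by $3$, so $S$ is a surface. At most one weight at $p_0^\pm$ is divisible by $3$, so these points do not lie in $S$. Hence the Euler characteristic of $S$ is at most $4$.

Since $3$ divides $\alpha_1$, the curve $F_1$ lies in $S$. Its normal bundle in $S$ has weight $3$ at both fixed points, so $F_1^2=0$ by \eqref{EQ: degree}. Let $g\colon S\to R$ be the map given by Theorem \ref{Thm: surfaces}(i). A translate of a fiber by an element of $S^1$ is connected and has intersection number zero with the fibers, so it lies in a fiber. Therefore the action descends to $R$. It fixes $g(F_1)$ with weight $3$, so $R\cong\C P^1$. The Euler characteristic of $S$ is thus $4$ plus the number of blow-ups. We conclude that there are no blow-ups and that $S$ contains four fixed points, namely $p_1^\pm$ and $p_2^\pm$.

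Since $3$ divides $\alpha_2$, the curve $F_2$ also lies in $S$. The set $F_1\cap F_2$ is finite and invariant, so it consists of fixed points and is therefore empty. Hence $F_2$ is a fiber of $g$.

The normal bundle $N$ of $S$ has weight $-2$ at $p_1^\pm$ and weight $-5$ at $p_2^\pm$. By \eqref{EQ: degree}, it has degree zero on the fibers of $g$. So it is the pullback of the equivariant line bundle $g_*N$ on $R$. Again by \eqref{EQ: degree}, the degree of $g_*N$ is $(-2+5)/3=1$.
\end{proof}

The next lemma does not involve the circle action. Its proof begins with the classical argument for divisors with ample normal bundle, cf.\ \cite[Chapter III, \S4]{Hartshorne}. That argument needs only the finite dimensionality of coherent cohomology, so it is valid on every compact complex manifold.

\begin{lemma}\label{Lemma: linear system}
Let $Y$ be a compact connected complex threefold. Let $S\subset Y$ be a smooth surface that is a $\C P^1$-bundle $g\colon S\to\C P^1$, with normal bundle $g^*\cO(1)$. Then the linear system $|S|$ defines a surjective holomorphic map $f\colon Y\to\C P^2$ such that the following hold.
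\begin{itemize}
\item[(i)] The fibers of $f$ are connected.
\item[(ii)] $S=f^{-1}(\ell)$ for a line $\ell$, and the fibers of $f$ over $\ell$ are the fibers of $g$.
\item[(iii)] $f$ is a submersion at every point of $S$.
\end{itemize}
\end{lemma}

\begin{proof}
For $k\geq1$ we have $H^1(S,g^*\cO(k))=0$, and hence an exact sequence
\[
H^0(Y,\cO(kS))\to H^0(S,g^*\cO(k))\to H^1(Y,\cO((k-1)S))\to H^1(Y,\cO(kS))\to0.
\]
The dimension of $H^1(Y,\cO(kS))$ is therefore non-increasing in $k$, so it is eventually constant. Fix $k$ so large that the third map is bijective. Then the first map is surjective. It follows that $\cO(kS)$ is generated by global sections at the points of $S$. At all other points it is generated by its canonical section.

Let $Y\xrightarrow{f}B\to\C P^d$ be the Stein factorization of the map defined by $|kS|$. So $B$ is an irreducible normal projective variety, $f$ is surjective with connected fibers, $f_*\cO_Y=\cO_B$, and $\cO(kS)=f^*A$ for an ample line bundle $A$. Put $\ell=f(S)$. The canonical section of $\cO(kS)$ comes from a section of $A$, so $f^{-1}(\ell)=S$. Since all sections of $g^*\cO(k)$ extend to $Y$, the fibers of $f$ over $\ell$ are exactly the fibers of $g$.

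Let $F$ be such a fiber. Its normal bundle in $Y$ is an extension of $\cO_F$ by $\cO_F$, so it is trivial. Let $\Delta\times\C P^1$ be a neighborhood of $F$ as in Lemma \ref{Lemma: product}. The bundle $\cO(S)$ has degree zero on every curve $\{u\}\times\C P^1$, so $f$ is constant on these curves. As $f$ is proper and $F$ is a whole fiber, the point $f(F)$ has an open neighborhood $V$ with
\[
f^{-1}(V)=\Delta'\times\C P^1\qquad\text{for an open subset }\Delta'\subset\Delta.
\]
The induced map $\Delta'\to V$ is proper and surjective. Its fibers are compact connected analytic subsets of a bidisc, hence points. Since $V$ is normal, the map is biholomorphic. We conclude that $B$ is a surface that is smooth along $\ell$, and that $f$ is a submersion along $S$. Moreover, $\ell$ is a smooth rational curve with $f^*\ell=S$ and $\ell^2=1$. It is an ample Cartier divisor, because $A\cong\cO(k\ell)$.

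It remains to identify $B$. Let $\widetilde B\to B$ be a resolution of singularities that is an isomorphism near $\ell$. By Theorem \ref{Thm: surfaces}(ii), $H^1(\widetilde B,\cO)=0$. So $H^0(\widetilde B,\cO(\ell))$ has dimension three and restricts onto $H^0(\ell,\cO(1))$. As $B$ is normal, this space equals $H^0(B,\cO(\ell))$. Hence $|\ell|$ defines a morphism $B\to\C P^2$. It is finite because $\ell$ is ample, and it has degree $\ell^2=1$. So it is an isomorphism. Finally, $H^0(Y,\cO(S))=H^0(B,\cO(\ell))$, so $f$ is the map defined by $|S|$.
\end{proof}

\subsection{Proof of Proposition \ref{Pro: bundle}}

\begin{proof}[Proof of Proposition \ref{Pro: bundle}]
The first statement is part of Lemma \ref{Lemma: signs}. Let $f\colon X\to\C P^2$ be the map given by Lemmas \ref{Lemma: surface} and \ref{Lemma: linear system}. Since $S$ is invariant, $\C^*$ acts on $H^0(X,\cO(S))$, and $f$ is equivariant for a linear action on $\C P^2$. Since $f$ is a submersion along $S$, the points $q_1=f(F_1)$ and $q_2=f(F_2)$ of $\ell$ are fixed points with weights $\{-2,3\}$ and $\{-5,-3\}$. So in suitable homogeneous coordinates the action is
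\begin{equation}\label{EQ: base action}
s\cdot[z_0:z_1:z_2]=[z_0:s^2z_1:s^5z_2],
\end{equation}
and $\ell=\{z_0=0\}$. The only other fixed point is $q_0=[1:0:0]$.

We claim that $f^{-1}(q_0)=F_0$ and that $f$ is a submersion along this curve. The set $F_0\cap S$ is finite and invariant, and it does not contain $p_0^\pm$, so it is empty. Hence $f$ maps the compact curve $F_0$ into $\C P^2\setminus\ell=\C^2$, and therefore onto the fixed point $q_0$. Let $(u,v,z)$ be linear coordinates at $p_0^+$, with weights $(2,5,\alpha_0)$. The two components of $f$ are power series of weights $2$ and $5$. The only monomials of these weights are $u$ and $v$, so
\[
f(u,v,z)=(\lambda u,\mu v)\qquad\text{for some }\lambda,\mu\in\C.
\]
The map $f$ has rank two along $S$, and hence on a dense subset of $X$. So $\lambda\mu\neq0$.

Along $F_0$, the differential of $f$ is a homomorphism from the normal bundle $N_0$ of $F_0$ to the trivial bundle with fiber $T_{q_0}\C P^2$. Its determinant is a holomorphic section of $(\det N_0)^{-1}$ that does not vanish at $p_0^+$. The bundle $\det N_0$ has weight $7$ at both fixed points, so it has degree zero. Hence the determinant vanishes nowhere, and $f$ is a submersion along $F_0$. In particular, $F_0$ is open and closed in the connected set $f^{-1}(q_0)$. This proves the claim.

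The set of critical values of $f$ is closed and $\C^*$-invariant, and it contains none of $q_0,q_1,q_2$. But every $\C^*$-orbit in $\C P^2$ has one of these points in its closure. So $f$ has no critical values, and it is a holomorphic $\C P^1$-bundle. The line bundle $\det TX$ has degree two on the fibers, so $\det TX\otimes\cO(kS)$ is ample for large $k$. Hence $X$ is projective.
\end{proof}

\subsection{Proof of Theorem \ref{Thm: inequality}}

\begin{proof}[Proof of Theorem \ref{Thm: inequality}]
We keep the notation of the previous proof. The ample line bundle $\det TX\otimes\cO(kS)$ is equivariant, so Theorem \ref{Thm: BB} applies to $X$. By \eqref{EQ: base action}, the limit of $s\cdot x$ for $s\to0$ lies in $F_0$ if and only if $x\notin S$. Hence
\[
X\setminus S=W(p_0^+)\sqcup W(p_0^-).
\]
The first cell is open and the second one has dimension two. So the closure $D$ of $W(p_0^-)$ is an invariant irreducible divisor with $D\setminus S=W(p_0^-)$. In particular, $D\neq S$.

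Let $c_i^\pm$ be the weight of $\cO(D)$ at $p_i^\pm$. We apply Lemma \ref{Lemma: divisor} at four fixed points.
\begin{itemize}
\item The point $p_0^+$ does not lie in $D$. So $c_0^+=0$.
\item At $p_0^-$ the divisor $D$ is smooth, and its normal direction has weight $-\alpha_0$. So $c_0^-=-\alpha_0$.
\item At $p_1^+$ the surface $S$ is the zero set of the coordinate of weight $-2$. Since $D$ does not contain $S$, its local equation has a monomial that involves only the coordinates of weights $3$ and $\alpha_1$. So $c_1^+\geq0$.
\item At $p_2^-$ all weights are negative. So $c_2^-\leq0$.
\end{itemize}
By the first two items and \eqref{EQ: degree}, the bundle $\cO(D)$ has degree one on $F_0$, and hence on every fiber of $f$. So $c_i^+-c_i^-=\alpha_i$ for $i=0,1,2$. Therefore the sums $\sigma_i=c_i^++c_i^-$ satisfy
\[
\sigma_0=-\alpha_0,\qquad\sigma_1=2c_1^+-\alpha_1\geq-\alpha_1,\qquad\sigma_2=2c_2^-+\alpha_2\leq\alpha_2.
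\]
Since $(c_i^+)^2-(c_i^-)^2=\alpha_i\sigma_i$, Theorem \ref{Thm: ABBV} with $L=\cO(D)$ and $j=2$ gives
\[
\frac{\sigma_0}{10}-\frac{\sigma_1}{6}+\frac{\sigma_2}{15}=0.
\]
Hence $3\alpha_0=-3\sigma_0=-5\sigma_1+2\sigma_2\leq5\alpha_1+2\alpha_2$.
\end{proof}

\begin{remark}
Equality occurs in \eqref{EQ: inequality}. For the action \eqref{EQ: base action} there is an equivariant holomorphic line bundle $L$ on $\C P^2$ with weights $30,12,-15$ at $q_0,q_1,q_2$. The toric threefold $\mathbb P(\cO\oplus L)$ has $(\alpha_0,\alpha_1,\alpha_2)=(30,12,15)$.
\end{remark}

\section{Constructing the Hamiltonian Spaces}

\subsection{Equivariant Vector Bundles over $\C P^2$}

We write $\C P^2=S^5/S^1$, and we let $T^2$ be the quotient of $(S^1)^3$ by the diagonal circle. It acts effectively on $\C P^2$, and its fixed points are the three coordinate points $q_0,q_1,q_2$. Let $k=(k_0,k_1,k_2)$ be a triple of nonzero integers. For $i=0,1,2$ consider the line bundle
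\[
L_i=(S^5\times\C)/\!\sim,\qquad(z,v)\sim(\lambda z,\lambda^{k_i}v)\quad\text{for }\lambda\in S^1.
\]
The formula $t\cdot[z,v]=[tz,t_i^{k_i}v]$, for $t=(t_0,t_1,t_2)\in(S^1)^3$, defines a $T^2$-action on $L_i$. The smooth section
\[
\tau_i([z])=\begin{cases}[z,\ z_i^{k_i}]&\text{if }k_i>0,\\ [z,\ \bar z_i^{\,-k_i}]&\text{if }k_i<0\end{cases}
\]
is invariant and vanishes exactly where $z_i=0$. So $\tau=(\tau_0,\tau_1,\tau_2)$ vanishes nowhere, and
\[
E_k=(L_0\oplus L_1\oplus L_2)/\C\tau
\]
is a smooth $T^2$-equivariant complex vector bundle of rank two. If all $k_i$ are positive, it is the holomorphic bundle of \cite{Kaneyama}. We use triples of mixed sign.

Consider the circle
\[
\gamma\colon S^1\hookrightarrow T^2,\qquad\gamma(s)=[s^{w_0},s^{w_1},s^{w_2}],\qquad(w_0,w_1,w_2)=(0,2,5).
\]
At $q_j$ the section $\tau$ spans the fiber of $L_j$. Hence the weights of this circle on $T_{q_j}\C P^2$ and on the fiber of $E_k$ over $q_j$ are, respectively,
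\begin{equation}\label{EQ: bundle weights}
w_i-w_j\qquad\text{and}\qquad k_i(w_i-w_j),\qquad i\neq j.
\end{equation}

\begin{lemma}\label{Lemma: form}
The bundle $\pi\colon\mathbb P(E_k)\to\C P^2$ of lines in $E_k$ has a symplectic form $\omega$ that makes it a Hamiltonian $T^2$-space. Moreover, $\omega$ can be chosen to be a K\"ahler form for a projective complex structure, which need not be invariant.
\end{lemma}

\begin{proof}
Fix an invariant Hermitian metric on $E_k$. A unitary connection $\nabla$ on $E_k$ induces one on the tautological line bundle over $\mathbb P(E_k)$. Let $\eta_\nabla$ be the Chern form of the dual line bundle. It is closed, it restricts to the Fubini--Study form on every fiber, and its cohomology class does not depend on $\nabla$.

Let $\nabla_0$ be an invariant unitary connection. By Schwarzenberger's theorem, every complex vector bundle of rank two on $\C P^2$ has a holomorphic structure \cite[Chapter I, \S6]{OSS}. Choose one on $E_k$, and let $\nabla_1$ be its Chern connection. Put $\nabla_t=(1-t)\nabla_0+t\nabla_1$. By Thurston's argument \cite[Chapter 6]{MS}, for a sufficiently large constant $K$ the forms
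\[
\Omega_t=\eta_{\nabla_t}+K\pi^*\omega_{FS},\qquad0\leq t\leq1,
\]
are all symplectic, and $\Omega_1$ is a K\"ahler form on the projective manifold $\mathbb P(E_k)$. The forms $\Omega_t$ are cohomologous. By Moser's theorem, $\omega=\Omega_0$ is the pullback of $\Omega_1$ under a diffeomorphism, so it is K\"ahler for the pulled back complex structure. The form $\omega$ is $T^2$-invariant, and the action is Hamiltonian because $\mathbb P(E_k)$ is simply connected. It is effective because it is effective on the base.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: examples}]
Let
\[
k=(3m,\ 5m+5,\ -2m-4),
\]
let $M_m=\mathbb P(E_k)$, and let $\omega_m$ be the form of Lemma \ref{Lemma: form}. By \eqref{EQ: bundle weights}, the circle $\gamma$ has the following weights.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
&on $T_{q_j}\C P^2$&on the fiber of $E_k$&difference\\
\hline
$q_0$&$2,\ 5$&$10m+10,\ -10m-20$&$20m+30$\\
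$q_1$&$-2,\ 3$&$-6m,\ -6m-12$&$12$\\
$q_2$&$-5,\ -3$&$-15m,\ -15m-15$&$15$\\
\hline
\end{tabular}
\end{center}
The differences are nonzero, so there are exactly two fixed points over each $q_j$. Their weights along the fiber are plus and minus the difference. This gives the weights in the statement.

The Chern classes of $E_k$, regarded as integers, are
\[
c_1=k_0+k_1+k_2=6m+1,\qquad c_2=k_0k_1+k_0k_2+k_1k_2=-m^2-27m-20.
\]
By the projective bundle formula, the cubic form on $H^2(M_m;\Z)\cong\Z^2$ is
\[
3x^2y-3c_1xy^2+(c_1^2-c_2)y^3.
\]
Its discriminant is $-27(c_1^2-4c_2)=-27(40m^2+120m+81)$. This number depends neither on the basis nor on the orientation, and it determines $m$. So the manifolds $M_m$ have distinct homotopy types.
\end{proof}

\subsection{Proof of Theorems \ref{Thm: main} and \ref{Thm: weights}}

The absolute values of the weights of $\gamma$ on $M_m$ have the form \eqref{EQ: triples} with
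\[
(\alpha_0,\alpha_1,\alpha_2)=(20m+30,\,12,\,15).
\]
These numbers satisfy the hypotheses of Theorem \ref{Thm: inequality}, but
\begin{equation}\label{EQ: violation}
3\alpha_0=60m+90>90=5\alpha_1+2\alpha_2.
\end{equation}

Now fix $n\geq3$ and $m\geq1$. Let $M=M_m\times\C P^{n-3}$, with the product symplectic form and the product action of $T^{n-1}=T^2\times T^{n-3}$. Put $N=2n-5$, and let $C\subset T^{n-1}$ be the circle that acts by
\[
s\cdot\big(x,[y_0:\dots:y_{n-3}]\big)=\big(\gamma(s^N)\cdot x,\ [y_0:sy_1:\dots:s^{n-3}y_{n-3}]\big).
\]
This circle action is effective. Its fixed points are the pairs $(p,o_j)$, where $p$ is one of the six fixed points in $M_m$ and $o_j$, $0\leq j\leq n-3$, is a coordinate point. The weights at $(p,o_j)$ are $N$ times the weights at $p$, together with the numb$ $ers $i-j$ for $0\leq i\leq n-3$, $i\neq j$.

\begin{proof}[Proof of Theorem \ref{Thm: main}]
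If (ii) fails, then $r=n$ or $(n,r)=(2,1)$. In these cases every Hamiltonian $T^r$-space has an invariant K\"ahler structure, by \cite{Delzant} and \cite{Karshon}, so (i) fails.

Assume (ii), and choose a torus $T^r$ with $C\subset T^r\subset T^{n-1}$. Then $M$ is a Hamiltonian $T^r$-space with isolated fixed points. By Theorem \ref{Thm: examples}, its symplectic form is K\"ahler for a projective complex structure. Suppose that $J$ is a $T^r$-invariant complex structure on $M$. The submanifold $M_m\times\{o_0\}$ is a component of the fixed point set of $\Z_N\subset C$, so it is a complex submanifold for $J$. Thus $M_m$ has a complex structure that is invariant under the circle $\gamma$. The absolute values of the weights do not depend on the complex structure, so \eqref{EQ: violation} contradicts Theorem \ref{Thm: inequality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: weights}]
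Suppose that a holomorphic circle action on a compact complex $n$-fold $Y$ has the same fixed point data as the action of $C$ on $M$. We label its fixed points by the corresponding pairs $(p,o_j)$. Let $X$ be the union of the components of $Y^{\Z_N}$ that contain one of the six points $(p,o_0)$. Exactly three weights at each of these points are divisible by $N$, so $X$ is a compact complex threefold.

Since $N>2(n-3)$, the $\Z_N$-representation at $(p,o_j)$ determines the set of integers $\{i-j\mid i\neq j\}$, and hence it determines $j$. So $X$ contains no fixed point $(p,o_j)$ with $j\neq0$. Therefore the circle $S^1/\Z_N$ acts holomorphically on $X$ with exactly six fixed points, and its weights are those of Theorem \ref{Thm: examples}. Again \eqref{EQ: violation} contradicts Theorem \ref{Thm: inequality}.
\end{proof}

\end{document}
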